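\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Li}{\mathcal{L}_\infty}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[On uniform retractions]
{On uniform retractions onto the unit balls of separable \(\mathcal{L}_\infty\)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the values of the \(\Li\)-constant for which the retraction problem of Lindenstrauss, in its form for unit balls, has an affirmative answer among separable spaces. If \(X\) is a separable \(\Li\)-space with constant less than \(2\), then \(B_X\) is a H\"older retract of every metric space containing it. On the other hand, there is a separable \(\Li\)-space \(X\) with constant equal to \(2\) such that \(B_X\) is not a uniform retract of \(B_{X^{**}}\).

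The same method gives a non-linear version of Zippin's theorem. If the Banach--Mazur distance from \(X^*\) to \(\ell_1\) is less than \(2\), then \(B_{c_0}\) is uniformly homeomorphic to a uniform retract of \(X\). Here too the number \(2\) cannot be increased.
\end{abstract}
\maketitle

\section{Introduction}

A subset of a metric space \(M\) is a \emph{uniform retract} of \(M\) if it is the range of a uniformly continuous retraction defined on \(M\). Lindenstrauss \cite{L} proved that \(C(K)\), for \(K\) compact metric, is even a Lipschitz retract of every metric space containing it (see \cite{K1} for the best constant). He also asked whether every Banach space \(X\) is a Lipschitz, or at least a uniform, retract of \(X^{**}\). The weakest form of this problem asks whether \(B_X\) is a uniform retract of \(B_{X^{**}}\).

Kalton \cite{K3} found a non-separable space for which even the weakest form fails, and left the separable case open (see also Problem 30 of \cite{BaL}). Su\'arez \cite{S} has recently constructed separable \(\Li\)-spaces with the property \(Q\) of \cite{K2}. By a renorming argument which he attributes to Kalton, he deduces that a separable \(\Li\)-space need not be a uniform retract of its bidual.

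Thus both answers occur among separable \(\Li\)-spaces, and the problem remains to be decided for each value of the \(\Li\)-constant \(\Lambda(X)\). Recall that \(\Lambda(X)=1\) exactly when \(X\) is an \(L_1\)-predual. As far as we know, no bound \(\Lambda(X)\leq\lambda\) with \(\lambda>1\) was known to give an affirmative answer, and the least constant of a counterexample was unknown. The question cannot be reduced to \(C(K)\)-spaces by linear means: for every \(\lambda>1\) there are infinite-dimensional spaces with \(\Lambda(X)\leq\lambda\) which do not contain \(c_0\) \cite{BD}, \cite{BP}.

We settle the problem for unit balls for all values of the constant. The affirmative part depends only on the finite Jung constant \(J(X)\), defined in Section \ref{S:2}, which satisfies \(J(X)\leq\Lambda(X)\).

\begin{Thm}\label{T:1}
Let \(X\) be a separable Banach space with \(J(X)<\lambda<2\), and let \(M\) be a metric space containing \(B_X\). Then there is a retraction of \(M\) onto \(B_X\) which is H\"older continuous with exponent \(1-\log_2\lambda\) and with a constant depending only on \(\lambda\).
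\end{Thm}

\begin{Thm}\label{T:2}
There is a separable Banach space \(X\) with \(\Lambda(X)=2\) such that \(B_X\) is not a uniform retract of \(B_{X^{**}}\).
\end{Thm}

Together these theorems give

\begin{Cor}\label{C:1}
For \(\lambda\geq1\) the following are equivalent.
\begin{enumerate}
\item \(\lambda<2\).
\item If \(X\) is separable and \(\Lambda(X)\leq\lambda\), then \(B_X\) is a uniform retract of every metric space containing it.
\item If \(X\) is separable and \(\Lambda(X)\leq\lambda\), then \(B_X\) is a uniform retract of \(B_{X^{**}}\).
\end{enumerate}
\end{Cor}

Our iteration resembles the scheme by which Gasparis constructs \(w^*\)-continuous contractive projections in the dual of an \(L_1\)-predual (\cite{G}, Theorem 3.2 and Proposition 3.3). There a finite system of norm inequalities is solved in the bidual by pointwise formulas. The solution is carried into \(X\) by local reflexivity, and the step is repeated with summable errors.

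Two features are particular to our setting. First, we work with discontinuous maps taking finitely many values on each member of an increasing sequence of sets, so that only finite systems ever occur. Secondly, each step now loses a factor \(\lambda\) rather than \(1+\epsilon\). We turn this loss into a contraction by \(\lambda/2\) by moving only half way to the new solution. The nearest earlier result of this kind known to us is that bounded closed convex sets with uniform normal structure are absolute uniform retracts (\cite{BL}, Chapter 1). That hypothesis, imposed on a unit ball, forces reflexivity.

Zippin \cite{Z} showed that a separable infinite-dimensional \(L_1\)-predual contains a contractively complemented copy of \(c_0\). By \cite{BD}, an isomorphic \(\ell_1\)-predual need not contain \(c_0\) at all. We combine our construction with the functionals used in \cite{G} to reprove Zippin's theorem, and obtain the following substitute.

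\begin{Thm}\label{T:3}
Suppose that \(d(X^*,\ell_1)<2\). Then there are a bounded linear operator \(S\colon X\to c_0\) and a uniformly continuous map \(G\colon B_{c_0}\to X\) such that \(SG\) is the identity of \(B_{c_0}\). In particular, \(B_{c_0}\) is uniformly homeomorphic to a uniform retract of \(X\).
\end{Thm}

\begin{Thm}\label{T:4}
For every \(\lambda>2\) there is a Banach space \(X\) with \(d(X^*,\ell_1)\leq\lambda\) such that \(B_{c_0}\) is not uniformly homeomorphic to any subset of \(X\).
\end{Thm}

The space in Theorem \ref{T:2} comes from the construction of Bourgain and Pisier \cite{BP}, applied to renormings of the kind used in \cite{K3} and \cite{S}. The space in Theorem \ref{T:4} is of Bourgain--Delbaen type \cite{BD}, with the lengths of chains restricted in the manner of \cite{AH}. In both cases the obstruction comes from Kalton's interlacing graphs \cite{K2}. We do not decide whether the whole space \(X\) is a uniform retract of \(X^{**}\) when \(\Lambda(X)<2\).

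\section{Preliminaries}\label{S:2}

Banach spaces are real and non-zero. We write \(B_X\) for the closed unit ball of \(X\), \(B(z,r)\) for a closed ball in a metric space, and \(d(E,F)\) for the Banach--Mazur distance. Unexplained terms may be found in \cite{BL}.

The constant \(\Lambda(X)\) is the infimum of those \(\lambda\) such that every finite-dimensional subspace of \(X\) lies in a finite-dimensional subspace \(F\) with \(d(F,\ell_\infty^{\dim F})\leq\lambda\). If \((F_n)\) is an increasing sequence of finite-dimensional subspaces with dense union, the usual perturbation argument gives \(\Lambda(X)\leq\limsup_n d(F_n,\ell_\infty^{\dim F_n})\). A \(P_\lambda\)-\emph{space} is a Banach space which is the range of a projection of norm at most \(\lambda\) in every Banach space containing it. Any space that is \(\lambda\)-isomorphic to \(\ell_\infty\) is a \(P_\lambda\)-space.

The \emph{finite Jung constant} \(J(X)\) (cf.\ \cite{A}) is the infimum of those \(\lambda\) such that every non-empty finite set \(A\subset X\) lies in a ball of radius \((\lambda/2)\operatorname{diam}A\). The centre may be any point of \(X\). Clearly \(1\leq J(X)\leq2\).

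We use the principle of local reflexivity \cite{LR} in the following form.

\begin{Thm}\label{lr}
If \(E\subset X^{**}\) is a finite-dimensional subspace and \(\epsilon>0\), then there is a linear operator \(T\colon E\to X\) with \(\|T\|\leq1+\epsilon\) which fixes every point of \(E\cap X\).
\end{Thm}

For an infinite set \(L\subset\N\), let \([L]^k\) be the set of increasing \(k\)-tuples \(a=(a_1,\dots,a_k)\) from \(L\). We say that \(a\) and \(b\) \emph{interlace} if \(a_1<b_1<a_2<\dots<a_k<b_k\), and we write \(a<b\) if \(a_k<b_1\). Put
\[\sigma(a)=\frac1k\sum_{i=1}^k\chi_{\{1,\dots,a_i\}}\in B_{c_0}.\]
Then \(\|\sigma(a)-\sigma(b)\|=1/k\) if \(a\) and \(b\) interlace, while \(\|\sigma(a)-\sigma(b)\|=1\) if \(a<b\).

Let \(Z=(\sum_n\ell_\infty^n)_{\ell_1}\). The next fact is a well-known consequence of the stability of \(Z\) (cf.\ \cite{KM}, \cite{K2}). We include the short proof.

\begin{Prop}\label{P:0}
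Let \(u\colon[L]^k\to Z\) be bounded, and suppose that \(\|u(a)-u(b)\|\leq\delta\) whenever \(a\) and \(b\) interlace. Then for every \(\epsilon>0\) there are \(a<b\) in \([L]^k\) with \(\|u(a)-u(b)\|\leq\delta+\epsilon\).
\end{Prop}

\begin{proof}
All limits are taken along a fixed free ultrafilter on \(L\). Put \(u_k=u\), and let \(u_{i-1}(a_1,\dots,a_{i-1})\) be the coordinatewise limit in \(a_i\) of \(u_i(a_1,\dots,a_i)\). If \((w_n)\) is bounded in \(Z\) and tends to zero coordinatewise, then \(\lim_n\|x+w_n\|=\|x\|+\lim_n\|w_n\|\) for all \(x\in Z\).

Fix any way of interleaving \(a\) and \(b\), and form the iterated limit of \(\|u(a)-u(b)\|\) in all \(2k\) variables, taking the limit in the largest variable first. Applying the last identity \(2k\) times, we find that this limit equals
\[2\sum_{i=1}^k\lim_{a_1}\dots\lim_{a_i}\|u_i(a_1,\dots,a_i)-u_{i-1}(a_1,\dots,a_{i-1})\|.\]
It is therefore the same for the interlacing order as for the order \(a<b\).
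\end{proof}

\section{A construction of uniformly continuous maps}

In this section we prove Theorem \ref{T:5}, which replaces a map that is controlled at a single scale by a H\"older map close to it. We begin with the finite systems of inequalities that will have to be solved.

\begin{Prop}\label{P:1}
For every Banach space \(X\) we have \(J(X)\leq\Lambda(X)\). Moreover, if \(X^{**}\) is a \(P_\lambda\)-space, then \(J(X)\leq\lambda\).
\end{Prop}

\begin{proof}
If \(A\) is a finite subset of some \(\ell_\infty(\Gamma)\), then the point \((\max A+\min A)/2\), computed coordinatewise, is within \(\frac12\operatorname{diam}A\) of each member of \(A\). This gives the first assertion.

For the second, let \(A\subset X\) be finite and embed \(X^{**}\) isometrically in some \(\ell_\infty(\Gamma)\). Projecting the point just described, we obtain \(c\in X^{**}\) with \(\|c-x\|\leq(\lambda/2)\operatorname{diam}A\) for all \(x\in A\). Apply Theorem \ref{lr} to the span of \(A\cup\{c\}\). Then \(Tc\in X\), and \(\|Tc-x\|\leq(1+\epsilon)\|c-x\|\) for all \(x\in A\).
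\end{proof}

\begin{Thm}\label{T:5}
Let \(X\) be a Banach space with \(J(X)<\lambda<2\), and put \(\alpha=1-\log_2\lambda\). Let \((z_i)\) be a sequence in a metric space \(M\), let \((x_i)\) be a sequence in \(X\), and let \(\tau,D>0\). Assume that \(\|x_i-x_j\|\leq D\) whenever \(d(z_i,z_j)\leq5\tau\). Then there is a map \(g\) from \(U=\bigcup_iB(z_i,\tau)\) into \(X\) such that, for \(z,w\in U\),
\begin{align}
\|g(z)-x_i\|&\leq\frac{2D}{2-\lambda}&&\text{if }d(z,z_i)\leq\tau,\label{1}\\
\|g(z)-g(w)\|&\leq\frac{4D}{2-\lambda}\Bigl(\frac{d(z,w)}{\tau}\Bigr)^\alpha&&\text{if }d(z,w)\leq\tau.\label{2}
\end{align}
\end{Thm}

For \(t>0\) put \(U_n(t)=\bigcup_{i\leq n}B(z_i,\tau+t)\) and \(U(t)=\bigcup_nU_n(t)\). Call a map \(f\colon U(t)\to X\) \emph{\((t,\Delta)\)-tame} if \(f(U_n(t))\) is finite for every \(n\), and \(\|f(z)-f(w)\|\leq\Delta\) whenever \(z,w\in U(t)\) and \(d(z,w)\leq t\). The theorem is obtained by iterating the next

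\begin{Prop}\label{P:2}
Under the hypotheses of Theorem \ref{T:5}, for every \((t,\Delta)\)-tame map \(f\) there is a \((t/2,\lambda\Delta/2)\)-tame map \(f'\) such that \(\|f'(z)-f(z)\|\leq\lambda\Delta/4\) for all \(z\in U(t/2)\).
\end{Prop}

\begin{proof}
For each non-empty finite set \(A\subset X\), fix a point \(c(A)\in X\) within \((\lambda/2)\operatorname{diam}A\) of every member of \(A\). If \(z\in U_n(t/2)\), then \(B(z,t/2)\subset U_n(t)\). Hence \(A_z=f(B(z,t/2))\) is a subset of the finite set \(f(U_n(t))\), and \(\operatorname{diam}A_z\leq\Delta\). Define
\[f'(z)=\tfrac12\bigl(f(z)+c(A_z)\bigr),\qquad z\in U(t/2).\]
A finite set has finitely many subsets, so \(f'(U_n(t/2))\) is finite. Since \(f(z)\in A_z\), we have \(\|f'(z)-f(z)\|\leq\lambda\Delta/4\).

Now let \(z,w\in U(t/2)\) with \(d(z,w)\leq t/2\). Then \(f(z)\in A_w\) and \(f(w)\in A_z\). Therefore
\[\|f'(z)-f'(w)\|\leq\tfrac12\|f(z)-c(A_w)\|+\tfrac12\|c(A_z)-f(w)\|\leq\lambda\Delta/2.\qedhere\]
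\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:5}}]
For \(z\in U(\tau)\) let \(f_0(z)=x_i\), where \(i\) is the least index with \(d(z,z_i)\leq2\tau\). By assumption \(f_0\) is \((\tau,D)\)-tame, and \(\|f_0(z)-x_j\|\leq D\) whenever \(d(z,z_j)\leq\tau\).

Put \(D_m=(\lambda/2)^mD=2^{-m\alpha}D\). Proposition \ref{P:2} provides \((2^{-m}\tau,D_m)\)-tame maps \(f_m\) with \(\|f_{m+1}-f_m\|\leq\lambda D_m/4\) on \(U\). They converge uniformly on \(U\) to a map \(g\), and
\[\|g(z)-f_m(z)\|\leq\frac{\lambda D_m}{2(2-\lambda)},\qquad z\in U.\]
The case \(m=0\) gives \eqref{1}. If \(2^{-m-1}\tau<d(z,w)\leq2^{-m}\tau\), then
\[\|g(z)-g(w)\|\leq D_m+\frac{\lambda D_m}{2-\lambda}=\frac{2D_m}{2-\lambda}.\]
Since \(D_m\leq2D(d(z,w)/\tau)^\alpha\), this proves \eqref{2}.
\end{proof}

\begin{Cor}\label{C:2}
Let \(X\), \(\lambda\) and \(M\) be as in Theorem \ref{T:1}. Put \(\delta(z)=\dist(z,B_X)\) and \(C=20/(2-\lambda)\). For every \(\tau>0\) there is a map \(g\colon\{z\in M:\delta(z)<\tau\}\to X\) such that
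\begin{align}
\|g(z)-x\|&\leq d(z,x)+C\tau&&\text{for all }x\in B_X,\label{3}\\
\|g(z)-g(w)\|&\leq C\tau^{1-\alpha}d(z,w)^\alpha&&\text{if }d(z,w)\leq\tau.\label{4}
\end{align}
\end{Cor}

\begin{proof}
Apply Theorem \ref{T:5} with \(D=5\tau\), taking for \(z_i=x_i\) a dense sequence in \(B_X\).
\end{proof}

\section{Main results}

We prove the two affirmative theorems first, and then construct the examples.

\begin{proof}[{\bf Proof of Theorem \ref{T:1}}]
Let \(\tau_m=2^{-m}\). For \(m\geq1\) let \(g_m\) be given by Corollary \ref{C:2} with \(\tau=\tau_m\). Let \(g_0\) be the zero map on \(M\); it satisfies \eqref{3} and \eqref{4} with \(\tau=1\).

Let \(\varphi_m\), \(m\geq0\), be the piecewise affine partition of unity on \((0,\infty)\) with nodes \(\tau_m/4\), where \(\varphi_m(\tau_m/4)=1\) and \(\varphi_0=1\) on \([1/4,\infty)\). At most two of these functions are non-zero at any point, and \(\varphi_m\) is \(8/\tau_m\)-Lipschitz. If \(\varphi_m(t)\neq0\), then \(t>\tau_m/8\) and, for \(m\geq1\), also \(t<\tau_m/2\). Put \(R(z)=z\) for \(z\in B_X\), and
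\[R(z)=\sum_m\varphi_m(\delta(z))\,g_m(z),\qquad z\in M\setminus B_X.\]
By \eqref{3},
\begin{equation}\label{5}
\|R(z)-x\|\leq d(z,x)+8C\delta(z),\qquad z\in M,\ x\in B_X.
\end{equation}

Let \(0<r=d(z,w)\leq1\), with \(\delta(w)\leq\delta(z)\). If \(\delta(z)\leq2r\), choose \(x\in B_X\) with \(d(z,x)\leq3r\). Then \eqref{5} gives \(\|R(z)-R(w)\|\leq(7+32C)r\).

Suppose instead that \(\delta(z)>2r\), so that \(\delta(z)<2\delta(w)\). If \(\delta(w)\geq1/4\), then \(R(z)=R(w)=0\). Otherwise let \(I\) be the set of those \(m\) for which \(\varphi_m\) is non-zero at \(\delta(z)\) or at \(\delta(w)\). Then \(|I|\leq4\), and \(r<\delta(z)<\tau_m\) for \(m\in I\). Choose \(x\in B_X\) with \(d(w,x)\leq2\delta(z)\) and write
\begin{align*}
R(z)-R(w)={}&\sum_{m\in I}\varphi_m(\delta(z))\bigl(g_m(z)-g_m(w)\bigr)\\
&+\sum_{m\in I}\bigl(\varphi_m(\delta(z))-\varphi_m(\delta(w))\bigr)\bigl(g_m(w)-x\bigr).
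\end{align*}
By \eqref{4} the first sum has norm at most \(Cr^\alpha\). By \eqref{3} the second has norm at most \(32(2+C)r\).

As \(C\geq20\), in all cases \(\|R(z)-R(w)\|\leq37Cr^\alpha\). It remains to compose \(R\) with the radial retraction of \(X\) onto \(B_X\), which is \(2\)-Lipschitz. For the composite map, distances \(r>1\) need no further argument.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:3}}]
Choose \(\mu<\lambda<2\) and a basis \((e_n^*)\) of \(X^*\) such that
\[\mu^{-1}\sum|a_n|\leq\Bigl\|\sum a_ne_n^*\Bigr\|\leq\sum|a_n|\]
for all \((a_n)\in\ell_1\). This identifies \(X^{**}\) with \(\ell_\infty\) in such a way that \(\|x\|_\infty\leq\|x\|\leq\mu\|x\|_\infty\). As in \cite{G}, take a \(w^*\)-convergent subsequence \((e_{m_n}^*)\), and define
\[Sx=\Bigl(\tfrac12(e_{m_{2n}}^*-e_{m_{2n-1}}^*)(x)\Bigr)_n\in c_0.\]
Since \(\|S^*u\|\geq\|u\|/\mu\) for all \(u\in\ell_1\), we have \(S(2B_X)\supset B_{c_0}\).

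For \(K\geq1\) renorm \(X\) by \(\|x\|_K=\max\{\|x\|,K\|Sx\|\}\). The bidual norm is given by the same formula with \(S^{**}\) in place of \(S\). For \(x\in\ell_\infty\) let \(|x|_K\) be the supremum of all the numbers
\[\tfrac K2|x(m_{2n})-x(m_{2n-1})|,\qquad\tfrac12|x(m_{2n})+x(m_{2n-1})|,\qquad|x(j)|,\]
where \(n\in\N\) and \(j\notin\{m_1,m_2,\dots\}\). The space \((\ell_\infty,|\cdot|_K)\) is isometric to \(\ell_\infty\), and
\[|x|_K\leq\|x\|_K\leq\mu(1+1/K)|x|_K.\]
By Proposition \ref{P:1} we may fix \(K\geq2+20/(2-\lambda)\) so large that \(J(X,\|\cdot\|_K)<\lambda\).

Let \((z_i)\) be dense in \(M=B_{c_0}\), and choose \(x_i\in2B_X\) with \(Sx_i=z_i\). Theorem \ref{T:5} applies to the norm \(\|\cdot\|_K\) with \(\tau=1/K\) and \(D=5\). It gives a bounded uniformly continuous map \(g\colon B_{c_0}\to X\) such that
\[\|Sg(z)-z\|\leq\frac1K\Bigl(\frac{10}{2-\lambda}+1\Bigr)\leq\frac12.\]
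Hence \(h(z)=2(z-Sg(z))\) defines a uniformly continuous map of \(B_{c_0}\) into itself. We finish by the usual iteration (cf.\ \cite{K4}). The series \(G=\sum_{j\geq0}2^{-j}g\circ h^j\) converges uniformly, so \(G\) is uniformly continuous, and
\[SG(z)=\sum_{j\geq0}\bigl(2^{-j}h^j(z)-2^{-j-1}h^{j+1}(z)\bigr)=z.\]
If \(\rho\) denotes the radial retraction of \(c_0\) onto its ball, then \(G\rho S\) is a uniformly continuous retraction of \(X\) onto \(G(B_{c_0})\).
\end{proof}

Both examples rely on the following decomposition. It uses approximate nearest points in place of linear projections.

\begin{Prop}\label{P:3}
Let \(X_0\subset X_1\subset\cdots\) be subspaces of a Banach space, let \(f\colon[\N]^k\to\bigcup_pX_p\) be bounded, and let \(\epsilon>0\). Then there are integers \(p_0<p_1<\cdots\), a map \(n\colon[\N]^k\to[\N]^k\), and bounded maps \(y_0,\dots,y_k\) on \([\N]^k\) such that, for all \(a\in[\N]^k\) and \(1\leq i\leq k\),
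\begin{align}
&p_{a_i-1}\leq n(a)_i<p_{a_i},\qquad y_k(a)=f(n(a)),\label{6}\\
&y_0(a)\in X_{p_0},\qquad y_i(a)\in X_{p_{a_i}},\label{7}\\
&\|y_i(a)-y_{i-1}(a)\|\leq\dist\bigl(y_i(a),X_{p_{a_i-1}}\bigr)+\epsilon.\label{8}
\end{align}
\end{Prop}

Note that by \eqref{6} the map \(n\) preserves both interlacing and the relation \(a<b\). By \eqref{7} we have \(y_{i-1}(a)\in X_{p_{a_i-1}}\).

\begin{proof}
Let \(c\geq\epsilon\) be a bound for \(\|f\|\), and choose \(N\geq2\) with \(3^kc<(N-1)\epsilon\). To each \(T=(t_1,\dots,t_{kN})\in[\N]^{kN}\) we attach vectors \(y_k,\dots,y_0\) with \(\|y_i\|\leq3^{k-i}c\), starting from \(y_k=f(t_N,t_{2N},\dots,t_{kN})\).

Suppose \(y_i\) has been chosen. The \(N\) numbers \(\dist(y_i,X_{t_j})\), \((i-1)N<j\leq iN\), are non-increasing and lie in \([0,3^kc]\). So two consecutive ones differ by less than \(\epsilon\). Hence there are \(j_i\) with \((i-1)N<j_i<iN\) and \(y_{i-1}\in X_{t_{j_i}}\) such that
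\[\|y_i-y_{i-1}\|\leq\dist(y_i,X_{t_{j_i+1}})+\epsilon.\]
Then \(\|y_{i-1}\|\leq2\|y_i\|+\epsilon\leq3^{k-i+1}c\), as required.

By Ramsey's theorem there is an infinite set \(L\) such that \((j_1,\dots,j_k)\) is the same for all \(T\in[L]^{kN}\). Put \(j_{k+1}=kN\). After thinning \(L\), we may assume that \(f(b)\in X_t\) whenever \(b\in[L]^k\), \(t\in L\) and \(t>b_k\). Split \(L\) into successive blocks \(L_0,L_1,\dots\) of \(2N\) elements each, and let \(p_s=\min L_{s+1}\).

Given \(a\in[\N]^k\), let \(T\) consist of the first \(j_1\) elements of \(L_0\) together with the first \(j_{i+1}-j_i\) elements of \(L_{a_i}\), for each \(i\leq k\). Then \(t_{j_i+1}=p_{a_i-1}\), and both \(t_{iN}\) and \(t_{j_{i+1}}\) belong to \(L_{a_i}\). Thus \(n(a)=(t_N,\dots,t_{kN})\) and the vectors attached to \(T\) satisfy \eqref{6}--\eqref{8}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:2}}]
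Regard \(\ell_\infty^n\) as a subspace of \(c_0\). For \(K\in\N\) let \(Y_K\) be the space \(Z\) under the norm
\[\|y\|_K=\max\Bigl\{\Bigl\|\sum_ny_n\Bigr\|_\infty,\ \frac1K\|y\|_Z\Bigr\}.\]
Thus \(\|y\|_Z/K\leq\|y\|_K\leq\|y\|_Z\). Let \(Y=(\sum_KY_K)_{c_0}\), and let \((v_q)\) be a dense sequence in \(Y\).

Following \cite{BP}, we define spaces \(Y=X_0\subset X_1\subset\cdots\) and finite-dimensional subspaces \(F_q\subset X_q\), with \(F_0=\{0\}\). Given \(X_{q-1}\) and \(F_{q-1}\), let \(S_q\) be the span of \(F_{q-1}\) and \(v_q\). Choose a linear map \(j_q\colon S_q\to\ell_\infty^{k_q}\) such that
\[2\|s\|\leq\|j_qs\|\leq(2+1/q)\|s\|,\qquad s\in S_q.\]
Let \(X_q\) be the quotient of \(X_{q-1}\oplus_1\ell_\infty^{k_q}\) by \(\{(s,-j_qs):s\in S_q\}\). Writing \([w]\) for the class of \((0,w)\), we have
\begin{equation}\label{9}
\|e+[w]\|=\min_{s\in S_q}\bigl(\|e+s\|+\|w-j_qs\|\bigr),\qquad e\in X_{q-1}.
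\end{equation}
It follows that \(X_{q-1}\) embeds isometrically in \(X_q\), and that \(\|w\|/(2+1/q)\leq\|[w]\|\leq\|w\|\). Let \(F_q=\{[w]:w\in\ell_\infty^{k_q}\}\). Then \(F_q\supset S_q\) and \(X_q=Y+F_q\). The completion \(X\) of \(\bigcup_qX_q\) is therefore separable, and \(\Lambda(X)\leq2\).

We claim that for \(p\leq q\), \(x,x'\in X_p\) and \(z\in X_q\),
\begin{equation}\label{10}
\|z-x\|+\|z-x'\|\geq\|x-x'\|+\dist(z,X_p).
\end{equation}
This is clear for \(q=p\), and we argue by induction on \(q\). Write \(z=e+[w]\) with \(e\in X_{q-1}\). Let \(s\) and \(s'\) attain the minimum in \eqref{9} for \(z-x\) and \(z-x'\) respectively. Put \(\beta=\|w-j_qs\|\) and \(\beta'=\|w-j_qs'\|\). By symmetry we may assume that \(\beta\leq\beta'\), and then
\[\|s-s'\|\leq\tfrac12\|j_qs-j_qs'\|\leq\beta'.\]
The vector \(z_1=e+s\in X_{q-1}\) thus satisfies
\[\|z-z_1\|\leq\beta,\qquad\|z-x\|=\|z_1-x\|+\beta,\qquad\|z-x'\|\geq\|z_1-x'\|.\]
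So \eqref{10} for \(z\) follows from \eqref{10} for \(z_1\).

Suppose now that \(R\colon B_{X^{**}}\to B_X\) is a uniformly continuous retraction, with modulus of continuity \(\omega\). Fix \(K\) such that \(\omega(2/K)\leq1/4\), and let \(k\in\N\) and \(\epsilon>0\). For \(a\in[\N]^k\) and \(j\geq a_k\), let \(s_j(a)\in Y_K\subset X\) have \(\sigma(a)\) as its \(j\)-th component and all other components zero. Put \(s(a)=s_{a_k}(a)\). Let \(t(a)\in B_{X^{**}}\) be the \(w^*\)-limit of \((s_j(a))_j\) along a fixed free ultrafilter. The definition of \(\|\cdot\|_K\) gives
\[\|t(a)-s(a)\|\leq2/K,\qquad\|t(a)-t(b)\|\leq\|\sigma(a)-\sigma(b)\|\leq\|s(a)-s(b)\|.\]
Choose \(f(a)\in\bigcup_pX_p\) within \(\epsilon\) of \(Rt(a)\). Then \(\|f(a)-s(a)\|\leq1/4+\epsilon\) for all \(a\), and \(\|f(a)-f(b)\|\leq\omega(1/k)+2\epsilon\) whenever \(a\) and \(b\) interlace.

Apply Proposition \ref{P:3} to \(f\). From \eqref{8} and \eqref{10} we get
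\begin{equation}\label{11}
\|y_{i-1}(a)-x\|\leq\|y_i(a)-x\|+\epsilon,\qquad x\in X_{p_{a_i-1}}.
\end{equation}
Using this \(k\) times with \(x=s(n(a))\in X_0\), we obtain
\begin{equation}\label{12}
\|y_0(a)-s(n(a))\|\leq1/4+(k+1)\epsilon.
\end{equation}
Next let \(a\) and \(b\) interlace. By \eqref{7} and \eqref{11}, in the expression \(\|y_k(a)-y_k(b)\|\) we may replace \(y_k(b)\) by \(y_{k-1}(b)\), then \(y_k(a)\) by \(y_{k-1}(a)\), and so on alternately. Each replacement increases the norm by at most \(\epsilon\). Hence
\begin{equation}\label{13}
\|y_0(a)-y_0(b)\|\leq\omega(1/k)+(2k+2)\epsilon.
\end{equation}

Since \(Y\) has finite codimension in \(X_{p_0}\), there is a bounded projection \(P\) of \(X_{p_0}\) onto \(Y\), and \((I-P)y_0\) has relatively compact range. By Ramsey's theorem there is an infinite set \(L\) such that \((I-P)y_0([L]^k)\) has diameter at most \(\epsilon\). Let \(u(a)\) be the component of \(Py_0(a)\) in \(Y_K\). By \eqref{13}, for interlacing \(a,b\in[L]^k\),
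\[\|u(a)-u(b)\|_Z\leq K\bigl(\omega(1/k)+(2k+3)\epsilon\bigr).\]
By \eqref{12}, for \(a<b\) in \([L]^k\),
\[\|u(a)-u(b)\|_Z\geq\|s(n(a))-s(n(b))\|-\tfrac12-(2k+3)\epsilon\geq\tfrac12-(2k+3)\epsilon.\]
We apply Proposition \ref{P:0} and let \(\epsilon\) tend to zero. This gives \(K\omega(1/k)\geq1/2\) for every \(k\), contradicting the uniform continuity of \(R\). Finally, \(\Lambda(X)=2\) by Theorem \ref{T:1} and Proposition \ref{P:1}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:1}}]
By Proposition \ref{P:1} and Theorem \ref{T:1}, (1) implies (2). Trivially (2) implies (3), and (3) implies (1) by Theorem \ref{T:2}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:4}}]
We may assume that \(\lambda=1/(1-\theta)\) for a rational \(\theta\in(1/2,1)\). Let \((e_m)\) be the unit vector basis of \(\ell_1\), and put \(e_0=0\). Consider the triples \((\xi,\rho,\psi)\), where \(0\leq\xi\leq\rho\) are integers and \(\psi\in B_{\ell_1}\) is finitely supported with rational coordinates. List them as \((\xi_m,\rho_m,\psi_m)\), \(m\in\N\), so that each occurs infinitely often.

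We define vectors \(d_m\in\ell_1\) and integers \(h(m)\geq0\) recursively. Call \(m\) \emph{active} if \(\rho_m<m\), if \(\psi_m\) lies in the span of \(\{d_j:\rho_m<j<m\}\), and if either \(\xi_m=0\) or \(h(\xi_m)>0\). For active \(m\) put
\[d_m=e_m-e_{\xi_m}-\theta\psi_m,\qquad
h(m)=\begin{cases}\rho_m&\text{if }\xi_m=0,\\ h(\xi_m)-1&\text{if }\xi_m>0.\end{cases}\]
For all other \(m\) put \(d_m=e_m\) and \(h(m)=0\).

The vectors \(d_1,\dots,d_n\) have the same span as \(e_1,\dots,e_n\). Let \(Q_n\) be the projection onto this span which annihilates \(d_m\) for \(m>n\). We check by induction on \(m\) that \(\|Q_ne_m\|\leq\lambda\). Only active \(m>n\) need attention, and for these \(Q_ne_m=Q_ne_{\xi_m}+\theta Q_n\psi_m\). If \(n\leq\rho_m\), the second term vanishes. If \(n>\rho_m\), the first term is \(e_{\xi_m}\), and the sum has norm at most \(1+\theta\lambda=\lambda\). Thus \(\|Q_n\|\leq\lambda\) on \(\ell_1\). Put
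\[X_n=Q_n^*\ell_\infty=\{x\in\ell_\infty:d_m(x)=0\text{ for }m>n\},\]
and let \(X\) be the closure of \(\bigcup_nX_n\) in \(\ell_\infty\). The restriction map \(T\colon\ell_1\to X^*\) satisfies \(\|\phi\|/\lambda\leq\|T\phi\|\leq\|\phi\|\). For the lower bound, test a finitely supported \(\phi\) against \(Q_n^*(\operatorname{sign}\phi)\) with \(n\) large.

We next show that \(T\) is onto. Every active \(m\) has a chain \(0=m_0<m_1<\dots<m_l=m\), in which \(m_j\) is active and \(\xi_{m_j}=m_{j-1}\) for \(j\geq1\). The definition of \(h\) gives \(l\leq\rho_{m_1}+1\). If \(x\in X_n\) and \(m_j>n\), then \(\psi_{m_i}(x)=0\) for \(i>j\), and so
\begin{equation}\label{14}
e_m(x)=e_{m_j}(x)=e_{m_{j-1}}(x)+\theta\psi_{m_j}(x).
\end{equation}
Let \(\phi\in X^*\) be the \(w^*\)-limit of a subsequence of \((Te_m)\). If infinitely many of its indices are inactive, or if the numbers \(\rho_{m_1}\) are unbounded along it, then \(\phi=0\). Otherwise the chains have bounded length. Along a further subsequence there is then a fixed \(j\) such that \(m_{j-1}\) is constant and \(m_j\to\infty\). By \eqref{14}, \(\|\phi-Te_{m_{j-1}}\|\leq\theta\).

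Hence the \(w^*\)-closure \(W\) of \(\{\pm Te_m\}\) is covered by the countably many \(w^*\)-compact convex sets \(\pm Te_m+\theta B_{X^*}\), \(m\geq0\). As \(W\) is symmetric and norms \(X\), every element of \(B_{X^*}\) is the barycentre of a probability measure on \(W\). Splitting this measure along a Borel partition subordinate to the cover, we see that the element is within \(\theta\) of \(T\ell_1\). Since \(\theta<1\), Riesz's lemma gives \(T\ell_1=X^*\). Thus \(d(X^*,\ell_1)\leq\lambda\).

We now establish a lower estimate. Fix \(\beta\in(1/2,\theta)\). For every \(q\) there is \(N(q)\) with the following property. If \(\xi\leq r\leq q\), if \(\xi=0\) or \(h(\xi)>0\), and if \(x\in X_q\), then some active \(m\in(q,N(q)]\) satisfies \(\xi_m=\xi\), \(\rho_m=r\) and
\begin{equation}\label{15}
e_m(x)\geq2\beta\dist(x,X_r)-\|x\|.
\end{equation}
Indeed, \(\dist(x,X_r)\) is the norm of \(x\) as a functional on \(\ker Q_r\), and \(X_q\) is finite-dimensional. So there is a finite set of rational combinations \(\psi\in B_{\ell_1}\) of the vectors \(d_j\), \(j>r\), such that for each \(x\in X_q\) one of them has \(\theta\psi(x)\geq\beta\dist(x,X_r)\). For each such \(\psi\) choose active indices \(m,m'>q\) with triples \((\xi,r,\psi)\) and \((\xi,r,-\psi)\). Then \(e_m(x)=2\theta\psi(x)+e_{m'}(x)\), which gives \eqref{15}. Only finitely many indices have been chosen, and we let \(N(q)\) be the largest.

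Suppose that \(l\leq r_1\), that \(r_j\leq q_j\) for \(j\leq l\), and that \(N(q_j)\leq r_{j+1}\) for \(j<l\). Let \(x_0\in X_{r_1}\) and \(x_j\in X_{q_j}\). Using \eqref{15} repeatedly, with \(\xi=m_{j-1}\), \(r=r_j\), \(q=q_j\) and \(x=x_j\), we build a chain \(m_1<\dots<m_l\). This is possible because \(h(m_j)=r_1-j+1>0\). By \eqref{14}, \(e_{m_l}(x_0)=0\) and \(e_{m_l}(x_j)=e_{m_j}(x_j)\). Consequently
\begin{equation}\label{16}
\Bigl\|\sum_{j=0}^lx_j\Bigr\|\geq\sum_{j=1}^l\bigl(2\beta\dist(x_j,X_{r_j})-\|x_j\|\bigr).
\end{equation}

Finally, let \(G\colon B_{c_0}\to X\) be uniformly continuous, with modulus \(\omega\). Then \(G\) is bounded. Given \(k\) and \(\epsilon\), choose \(f(a)\in\bigcup_pX_p\) within \(\epsilon\) of \(G\sigma(a)\), and apply Proposition \ref{P:3}. Take an infinite set \(L\) such that \(p_{s-1}\geq2k\) and \(N(p_s)\leq p_{s'-1}\) whenever \(s<s'\) lie in \(L\).

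For interlacing \(a,b\in[L]^k\), write \(f(n(a))-f(n(b))\) as the sum of \(y_0(a)-y_0(b)\) and the \(2k\) vectors \(y_i(a)-y_{i-1}(a)\) and \(y_{i-1}(b)-y_i(b)\), taken alternately. By \eqref{7}, \eqref{8} and \eqref{16},
\[\|f(n(a))-y_0(a)\|\leq\sum_{i=1}^k\|y_i(a)-y_{i-1}(a)\|\leq\gamma:=\frac{\omega(1/k)+(4k+2)\epsilon}{2\beta-1}.\]
This holds for an infinite sequence of tuples \(a^1<a^2<\cdots\). The vectors \(y_0(a^j)\) form a bounded sequence in the finite-dimensional space \(X_{p_0}\), so two of them are within \(\epsilon\) of each other. We obtain two points of \(B_{c_0}\) at distance \(1\) whose images under \(G\) are within \(2\gamma+3\epsilon\). Taking \(k\) large and then \(\epsilon\) small, we conclude that \(G\) has no uniformly continuous inverse.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Separability cannot be omitted from Theorem \ref{T:1}. The example in \cite{K3} is an \(M\)-space, and hence an \(L_1\)-predual.
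\item By Proposition \ref{P:1}, Theorem \ref{T:1} applies to every separable space whose bidual is a \(P_\lambda\)-space for some \(\lambda<2\).
\item Theorems \ref{T:3} and \ref{T:4} leave the single value \(d(X^*,\ell_1)=2\) undecided.
\end{enumerate}
\end{remark}

The factor \(\tau^{1-\alpha}\) in \eqref{4} is unbounded as \(\tau\to\infty\). For this reason our argument gives retractions onto balls, but not onto the whole space.

{\em Question:} Let \(X\) be separable with \(1<\Lambda(X)<2\). Is \(X\) a uniform retract of \(X^{**}\)? Is it a Lipschitz retract of \(X^{**}\)?

\end{document}
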